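\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\title{Hamiltonicity and 3-connectivity imply pancyclicity at the Ramsey threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked how many vertices force a Hamiltonian graph with independence number at most $k$ to be pancyclic. The answer is $(2+o(1))k^2$, and the extremal example has cuts of size two. We solve the problem for every higher connectivity: for fixed $\kappa\ge3$, the threshold for $\kappa$-connected graphs is $R(3,k+1)-O(k)$, which has order $k^2/\log k$. Longer cycles appear much earlier. The number of vertices that forces every length from $O(\log^2k)$ up to the order of the graph is $\Theta(k^{3/2})$ for $\kappa=3$, $k^{1+o(1)}$ for $\kappa=4$, and $O(k\log k)$ for $\kappa\ge5$. The last bound cannot be improved for any fixed $\kappa$.
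\end{abstract}

\section{Introduction}

A graph on $n$ vertices is \emph{Hamiltonian} if it has a cycle of length $n$, and \emph{pancyclic} if it has cycles of all lengths from $3$ to $n$. Bondy \cite{Bon} proposed that natural conditions for the first property, such as Dirac's minimum degree condition \cite{Dir}, should almost always give the second as well.

One such condition involves the independence number $\alpha(G)$. Chv\'atal and Erd\H{o}s \cite{CE} proved that connectivity at least $\alpha(G)$ makes $G$ Hamiltonian. Following work of Keevash and Sudakov \cite{KS} and of Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS2}, Letzter \cite{Let} showed that connectivity greater than $\alpha(G)$ makes every large graph pancyclic.

In this paper the connectivity is a constant, and Hamiltonicity is assumed. Let $f_\kappa(k)$ be the least number such that every $\kappa$-connected Hamiltonian graph with independence number at most $k$ and at least $f_\kappa(k)$ vertices is pancyclic. Hamiltonian graphs are $2$-connected, so $f_2$ is the function introduced by Erd\H{o}s \cite{Erd}. He proved $f_2(k)=O(k^4)$ and conjectured quadratic growth. The exponent was lowered to $3$ by Keevash and Sudakov \cite{KS}, to $7/3$ by Lee and Sudakov \cite{LS}, and to $11/5$ by Dankovics \cite{Dan}. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} then proved $f_2(k)=(2+o(1))k^2$. Very recently Liu, Yang and Zeng \cite{LYZ} showed that linearly many vertices force a cycle of length $n-1$. Hence only lengths of order at most $k$ can be missing.

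The lower bound on $f_2$ comes from a ring of $k$ cliques of order $2k-2$, with neighbouring cliques joined by disjoint edges. A cycle either stays in one clique or goes round the ring, so the length $2k-1$ is missing. This example has many cuts of size two. We show that without such cuts the quadratic barrier disappears, and the hardest cycle to force is the triangle. Write $R(3,k+1)$ for the usual Ramsey number.

\begin{theorem}\label{pan}
For every fixed $\kappa\ge3$ and all sufficiently large $k$,
\[R(3,k+1)-O(k)\le f_\kappa(k)\le R(3,k+1).\]
In particular $f_\kappa(k)=\Theta(k^2/\log k)$.
\end{theorem}

If the two shortest lengths are set aside, we gain a power of $k$.

\begin{theorem}\label{five}
There is $C>0$ such that every $3$-connected Hamiltonian graph with independence number at most $k$ and $n\ge Ck^{3/2}$ vertices has cycles of all lengths from $5$ to $n$.
\end{theorem}

Both upper bounds follow from our main theorem, in which the given cycle need not be spanning.

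\begin{theorem}\label{main}
There is $C>0$ with the following property. Let $k\ge2$, and let $G$ be a graph with $\alpha(G)\le k$ that has a cycle of length $L$. Suppose that
\begin{enumerate}
\item[(i)] $G$ is $3$-connected and $L\ge Ck^{3/2}$, or
\item[(ii)] $G$ is $4$-connected and $L\ge k\,2^{C\sqrt{\log k}}$, or
\item[(iii)] $G$ is $5$-connected and $L\ge Ck\log k$.
\end{enumerate}
Then $G$ has a cycle of length $\ell$ for every $\ell$ with $C\log^2k\le\ell\le L$.
\end{theorem}

The next theorem shows that Theorem \ref{five} and parts (i) and (iii) are best possible up to the constant, and that no fixed connectivity improves on (iii).

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] There is $c>0$ such that for every large $k$ some $3$-connected Hamiltonian graph with independence number at most $k$ and $n\ge ck^{3/2}$ vertices misses a cycle length between $ck$ and $n$.
\item[(ii)] For every $\kappa$ there is $c>0$ such that for infinitely many $k$ some $\kappa$-connected Hamiltonian graph with independence number at most $k$ and $n\ge ck\log k$ vertices misses a cycle length between $c\sqrt k$ and $n$.
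\end{enumerate}
\end{theorem}

So for cycles that are not very short the exponent of $k$ is $2$ when $\kappa=2$, it is $3/2$ when $\kappa=3$, and it is $1$ when $\kappa\ge4$. We do not know whether $O(k\log k)$ vertices suffice when $\kappa=4$.

In Section \ref{prelim} we use the theorem of \cite{LYZ} to find a cycle of length $O(k)$ on which many edges can be replaced by paths of prescribed lengths. In Section \ref{key} we cut this cycle into intervals. If many intervals are linked to distant ones, then some interval lies on a short cycle, which we lengthen to exactly $\ell$. Otherwise some interval lies in a narrow region with small independence number. There we find a long cycle and shorten it to exactly $\ell$. Connectivity is needed only for this last case, in Lemma \ref{strip}. Section \ref{constr} contains the lower bounds.

\section{Definitions, earlier results}\label{prelim}

This section collects the results we quote and proves Proposition \ref{ears}, which supplies the structure used in Section \ref{key}.

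Logarithms are to base $2$, and we do not optimise constants. For a path or cycle $P$ we write $|P|$ for its number of vertices. For $U\subseteq V(G)$ we put $\alpha(U)=\alpha(G[U])$, and $N(U)$ is the set of vertices outside $U$ with a neighbour in $U$. An \emph{$X$--$Y$ path} meets $X$ only in its first vertex and $Y$ only in its last vertex; it may be a single vertex. The \emph{circumference} of a graph is the length of its longest cycle. Throughout, $A=10^{114}$.

\begin{theorem}[{Liu, Yang, Zeng \cite[Theorem 1.2 and Corollary 1.3]{LYZ}}]\label{lyz}
If $G$ has a Hamilton path from $s$ to $t$, then for all but at most $48\cdot10^{112}\alpha(G)+1$ vertices $v\notin\{s,t\}$ the graph $G-v$ has a Hamilton path from $s$ to $t$. In particular, a Hamiltonian graph on $n\ge A\alpha(G)$ vertices has a cycle of length $n-1$.
\end{theorem}

\begin{lemma}\label{shorten}
Let $Z$ be a cycle in $G$ with $\alpha(V(Z))\le a$.
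\begin{enumerate}
\item[(a)] $G$ has a cycle of each length $\ell$ with $Aa\le\ell\le|Z|$.
\item[(b)] If $B\subseteq E(Z)$ is a matching and $2\le|B|\le a$, then some cycle of length at most $Aa$ contains $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the last sentence of Theorem \ref{lyz} repeatedly to the graph induced by the current cycle.

For (b), let $Z_0$ be a shortest cycle through $B$ in $G[V(Z)]$, and fix $st\in B$. For each other edge of $B$, add to $G[V(Z_0)]$ a new vertex adjacent just to its two ends. The resulting graph has independence number at most $2a$ and has a Hamilton path from $s$ to $t$. If such a path survived the deletion of a vertex $v\in V(Z_0)\setminus\{s,t\}$, then suppressing the new vertices and adding $st$ would give a shorter cycle through $B$. Hence $|Z_0|-2\le96\cdot10^{112}a+1$.
\end{proof}

Let $R(C_\ell,K_s)$ be the least $n$ such that every $n$-vertex graph has a cycle of length $\ell$ or an independent set of size $s$. Thus $R(C_3,K_s)=R(3,s)$.

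\begin{theorem}\label{ramsey}
\begin{enumerate}
\item[(a)] {\rm\cite{AKS,Kim}} $R(3,s)=\Theta(s^2/\log s)$.
\item[(b)] {\rm\cite{CLRZ}} $R(C_4,K_s)=O(s^2/\log^2s)$.
\item[(c)] {\rm\cite{EFRS}} $R(C_\ell,K_s)\le\big((\ell-2)(s^{1/x}+2)+1\big)(s-1)$ for $\ell\ge3$ and $s\ge2$, where $x=\lfloor(\ell-1)/2\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{five} and of the upper bound in Theorem \ref{pan}]
By (c), $R(C_\ell,K_{k+1})$ is $O(k^{3/2})$ for $\ell\in\{5,6\}$, and it is $O(k^{4/3}\log^2k)$ for $7\le\ell=O(\log^2k)$. Theorem \ref{main}(i) gives all larger lengths, which proves Theorem \ref{five}. If $k$ is large and $n\ge R(3,k+1)$, then there is a triangle, and (a) shows that both (b) and Theorem \ref{five} apply.
\end{proof}

Next we need a Ramsey-type bound for cycles through an edge of a given matching. The proof combines ball growing, as used in \cite{DMS}, with the increasing path argument of \cite{EFRS}.

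\begin{lemma}\label{rooted}
Let $\alpha(G)\le k$, let $M$ be a matching with $m$ edges, and let $t\ge4\log m+5$ be an integer. If $m>6tk$, then some edge of $M$ lies on a cycle of length $t$ in $G[V(M)]$.
\end{lemma}

\begin{proof}
Suppose not. We process $M$ in rounds. Let $M'$ be the set of edges still present. Pick $v\in V(M')$, and let $L_i$ be the set of vertices at distance $i$ from $v$ in $G[V(M')]$. For each edge of $M'$ in the component of $v$, call the end closer to $v$ its \emph{near} end, breaking ties arbitrarily. Let $M_i$ consist of the edges with near end in $L_i$, and let $Y_i\subseteq L_i\cup L_{i+1}$ be the set of their other ends. Take the least $r\ge0$ with
\[|M_{r+1}|+|M_{r+2}|\le|M_0|+\dots+|M_r|.\]
Until then the partial sums double every two steps, so $r\le2\log m+1$. Record $Y_0,\dots,Y_r$, remove $M_0,\dots,M_{r+2}$ from $M'$, and repeat.

The recorded sets contain at least $m/2$ vertices in total. Sets from different rounds are nonadjacent, and so are sets $Y_i,Y_j$ from one round with $|i-j|\ge3$. It therefore suffices to prove $\alpha(Y_i)\ge|Y_i|/t$ for each recorded set. Indeed, a suitable residue of $i$ modulo $3$ then gives an independent set of size at least $m/(6t)>k$.

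Take a breadth-first tree joining $v$ to the near ends of $M_i$, and add the edges of $M_i$. The leaves of this rooted tree are the vertices of $Y_i$, all at depth $i+1$. Order them by a depth-first search. If $y_1<\dots<y_t$ are leaves and $a<b$, then the tree distance between $y_a$ and $y_b$ is the largest tree distance between $y_j$ and $y_{j+1}$ over $a\le j<b$.

Suppose that $y_1\dots y_t$ is an increasing path in $G[Y_i]$. Choose $j$ so that the tree distance $e$ between $y_j$ and $y_{j+1}$ is largest. Then $2\le e\le2(r+1)<t$, so there are $a\le j<b$ with $b-a=t-e$. The path $y_a\dots y_b$ and the tree path between its ends form a cycle of length $t$ through an edge of $M_i$, a contradiction. So there is no such increasing path. Colouring each vertex by the order of the longest increasing path ending there properly colours $G[Y_i]$ with fewer than $t$ colours.
\end{proof}

\begin{lemma}\label{multi}
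Let $\alpha(G)\le k$, let $M$ be a matching with $m$ edges, and let $t_1,\dots,t_q$ be integers between $4\log m+5$ and $t$. If $m>6q^2tk$, then some $e\in M$ lies on cycles of lengths $t_1,\dots,t_q$ in $G[V(M)]$ that pairwise meet only in the ends of $e$.
\end{lemma}

\begin{proof}
Split $M$ into $M_1,\dots,M_q$ by colouring its edges independently and uniformly. Say that $e\in M$ \emph{fails at $i$} if it lies on no cycle of length $t_i$ in $G[V(M_i\cup\{e\})]$. Lemma \ref{rooted}, applied to the edges of $M_i$ that fail at $i$, shows that there are at most $6tk$ of them. Whether $e$ fails at $i$ is independent of the colour of $e$. So the expected number of edges of $M$ that fail at $i$ is at most $6qtk$. Summing over $i$, we find a colouring and an edge that never fails.
\end{proof}

\begin{definition}
An \emph{ear of gain $g$} on an edge $xy$ is a path from $x$ to $y$ with $g$ inner vertices.
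\end{definition}

\begin{assumption}\label{ass}
Put $q=6A$. We assume that
\begin{itemize}
\item $k$ is larger than a suitable absolute constant, and $\alpha(G)\le k$,
\item $\rho$ and $\tau$ are integers with $9\log k\le\rho<\tau\le k^{2/3}$,
\item $G$ has a cycle $H$ with $|H|\ge30q^2\tau k$.
\end{itemize}
\end{assumption}

\begin{proposition}\label{ears}
Under Assumption \ref{ass} there is a cycle $H_0$ with $|H_0|\le Ak$ containing a matching of at least $k/2$ \emph{special} edges with the following property. Each special edge has three ears, of gains $\rho$, $\rho+1$ and $\tau$, and the interiors of all these ears are disjoint from each other and from $H_0$.
\end{proposition}

\begin{proof}
Take a matching $M\subseteq E(H)$ with $15q^2\tau k\le k^2$ edges. By Lemma \ref{multi} with $t=2\tau$, some edge of $M$ has $q$ internally disjoint ears in $G[V(M)]$, with $2A$ ears of each of the three gains. Remove from $M$ the at most $2q\tau$ edges that meet these ears, and repeat. During the first $k$ steps more than $12q^2\tau k$ edges remain. So we obtain a matching $B\subseteq E(H)$ of $k$ edges, whose ears have pairwise disjoint interiors.

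By Lemma \ref{shorten}(b) there is a cycle $H_0$ through $B$ with $|H_0|\le Ak$. It meets the interiors of at most $Ak$ ears. Hence at most $k/2$ edges of $B$ lose all $2A$ ears of some gain. Call the other edges special.
\end{proof}

\section{Key lemmas, proof of the main theorem}\label{key}

We first state the key lemma and deduce Theorem \ref{main} from it. The rest of the section is devoted to its proof.

\begin{definition}
A \emph{strip} in $G$ consists of a path $P$, split into consecutive subpaths $P^-,P^0,P^+$ with $|P^-|,|P^+|\ge5$, and a set $W\subseteq V(G)$ such that
\[W\cap V(P)=V(P^0)\qquad\text{and}\qquad N(W)\subseteq V(P).\]
Its \emph{length} is $|P^0|$, and its \emph{graph} is $G[W\cup V(P)]$.
\end{definition}

\begin{lemma}\label{strip}
Let $F$ be the graph of a strip of length $p\ge18$ in $G$. Then $F$ has a cycle of length at least
\begin{enumerate}
\item[(i)] $p/\big(400\sqrt{\alpha(F)}\big)$ if $G$ is $3$-connected,
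\item[(ii)] $p\,2^{-36\sqrt{\log p}}$ if $G$ is $4$-connected,
\item[(iii)] $p/24$ if $G$ is $5$-connected.
\end{enumerate}
\end{lemma}

We also use a standard bound on girth. Loops and pairs of parallel edges count as cycles here.

\begin{lemma}\label{girth}
Let $\varepsilon>0$. A multigraph with $v\ge1$ vertices and at least $(1+\varepsilon)v$ edges has a cycle of length at most $2\lceil\log_{1+\varepsilon}v\rceil+2$.
\end{lemma}

\begin{proof}
In a minimal nonempty subgraph with this edge density, every vertex set $X$ meets at least $(1+\varepsilon)|X|$ edges. Let $B_i$ be the ball of radius $i$ about one of its vertices. If there is no cycle of length at most $2r+2$, then for $i\le r$ the edges meeting $B_i$ form a tree on $B_{i+1}$. So $|B_{i+1}|>(1+\varepsilon)|B_i|$, and hence $v>(1+\varepsilon)^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=700A$. We choose a small absolute constant $c>0$, then a lower bound $k_0$ for $k$, and finally $C$. Smaller values of $k$ are handled by replacing $k$ with $k_0$ and increasing $C$. By Lemma \ref{shorten}(a) we may fix $\ell$ with $C\log^2k\le\ell\le Ak$. Define
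\[\lambda=\log(2+k/\ell),\qquad s=\lfloor c\ell/\lambda\rfloor,\qquad\rho=\lceil(2/c)\log k\rceil.\]
Since $1\le\lambda\le\log k$ and $C$ is large,
\begin{equation}\label{par}
\frac{c\ell}{2\lambda}\le s\le c\ell,\qquad 2\rho^2\le\ell\le s\rho.
\end{equation}
In cases (i), (ii) and (iii) respectively, let $\tau$ be
\[\Big\lceil400\sqrt{18AKk/c}\,\Big\rceil,\qquad\Big\lceil\rho\,2^{51\sqrt{\log k}}\Big\rceil,\qquad24\rho.\]
Assumption \ref{ass} holds in each case, so we have the cycle $H_0$ of Proposition \ref{ears}.

\medskip\noindent\emph{The intervals.}
Let $N=2\lfloor k/(12s)\rfloor$. As $k/s\ge1/(cA)$ is large, $k/(7s)\le N\le k/(6s)$. Cut $H_0$ into disjoint consecutive paths $I_1,\dots,I_N$, each containing at least $3s$ special edges. Indices are taken modulo $N$. In $I_i$, replace $s$ special edges by their ears of gain $\rho$, another $s$ by ears of gain $\rho+1$, and another $s$ by ears of gain $\tau$. This gives a path $J_i$ with the same ends, and $s\tau\le|J_i|\le k^2$. The paths $J_1,\dots,J_N$ follow each other on a cycle $H_1$.

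Call $i$ \emph{short} if $|I_i|\le Ks$. At most $Ak/(Ks)\le N/100$ indices are not short.

Call $i$ \emph{open} if some path with no inner vertex on $H_1$ joins $J_i$ to a path $J_{f(i)}$ with $f(i)\notin\{i-1,i,i+1\}$. Otherwise call $i$ \emph{closed}. Let $W_i$ be the union of $V(J_i)$ and all components of $G-V(H_1)$ that have a neighbour in $J_i$. For closed $i$ we have $N(W_i)\subseteq V(J_{i-1})\cup V(J_{i+1})$. The sets $W_i$ for closed indices of one parity are disjoint and nonadjacent, so $\sum_{i\text{ closed}}\alpha(W_i)\le2k$. Call $i$ \emph{light} if it is closed and $\alpha(W_i)\le Ks$. At most $2k/(Ks)\le N/100$ closed indices are not light.

\medskip\noindent\emph{Case 1: three consecutive indices $i-1,i,i+1$ are light.}
The path $J_{i-1}J_iJ_{i+1}$ and the set $W_i$ form a strip of length $p$ with $s\tau\le p\le k^2$. Its graph $F$ satisfies $\alpha(F)\le3Ks\le\ell/A$.

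We claim that Lemma \ref{strip} gives a cycle of length at least $\ell$ in $F$. In cases (ii) and (iii) it gives length at least $s\rho\ge\ell$. In case (i) we use $\lambda\le2+k/\ell\le3Ak/\ell$, which yields $s\ge c\ell^2/(6Ak)$. The cycle then has length at least
\[\frac{s\tau}{400\sqrt{3Ks}}\ge\frac{\tau\ell}{400\sqrt{18AKk/c}}\ge\ell.\]
Now Lemma \ref{shorten}(a) gives a cycle of length exactly $\ell$.

\medskip\noindent\emph{Case 2: no three consecutive indices are light.}
At least $N/3-3N/100\ge N/4$ indices $i$ are open and have both $i-1$ and $i+1$ short. Mark each short index independently with probability $1/2$. Call an open index $i$ \emph{successful} if $i-1$ and $i+1$ are marked, while $i$ and $f(i)$ are not. Each of the indices just counted is successful with probability at least $1/16$. Fix a marking with at least $N/64$ successful indices, and let $m$ be the number of marked indices.

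Delete from $G$ the inner vertices of the marked paths $J_j$. This breaks $H_1$ into $m$ paths, which we call gaps. Let $G'$ be the union of those components of the remaining graph that contain a gap. Distinct successful indices lie in distinct gaps, and each of these gaps is joined in $G'$ to another gap. Therefore $G'$ has at most $m-N/128$ components.

In each component choose a maximal set of \emph{centres} at pairwise distance at least $2s+2$. A breadth-first search from the centres partitions $G'$ into connected \emph{cells} of radius at most $2s+1$. In a component with more than one centre, each centre starts a geodesic with $s$ edges. These geodesics are induced, disjoint and pairwise nonadjacent, so there are at most $2k/s$ of them. Hence there are at most $m+2k/s\le15N$ cells.

Form a multigraph $\Gamma$ on the cells. In each component of $G'$, take edges of $G'$ forming a spanning tree on its cells. Then, for each marked $j$, add an edge between the cells containing the ends of $I_j$. We have $|E(\Gamma)|\ge|V(\Gamma)|+N/128$. By Lemma \ref{girth}, $\Gamma$ has a cycle of length at most $C_0\log N$ for an absolute constant $C_0$. The tree edges form a forest, so this cycle uses an edge of the second kind.

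Replace each edge of the second kind by its path $I_j$, and cross each cell by a path with at most $4s+3\le7s$ vertices. We obtain a cycle $Z$ in $G$ that contains some $I_j$ and avoids the interiors of the ears used in $J_j$. Since $N\le2\lambda k/(c\ell)$, we have $\log N\le(\log(2/c)+2)\lambda$. As $c$ is small,
\[|Z|\le(K+7)s\,C_0\log N\le(K+7)C_0\,c\big(\log(2/c)+2\big)\ell\le\ell/2.\]
By \eqref{par}, $\rho^2\le\ell-|Z|\le s\rho$. So $\ell-|Z|=u\rho+w$ for some integers with $0\le w<\rho\le u\le s$. Inserting $w$ ears of gain $\rho+1$ and $u-w$ ears of gain $\rho$ into $I_j$ turns $Z$ into a cycle of length $\ell$.
\end{proof}

It remains to prove Lemma \ref{strip}. We begin with a local form of the theorem of Bondy and Locke \cite{BL} that a long path in a $3$-connected graph forces a long cycle.

\begin{lemma}\label{three}
Let a path $P$ in a graph $F$ be split into nonempty consecutive subpaths $T^-,T,T^+$. If $F$ has three disjoint $T^-$--$T^+$ paths, then some cycle of $F$ contains at least one eighth of the $|T|+1$ edges of $P$ that meet $T$.
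\end{lemma}

\begin{proof}
Contract $T^-$ to a vertex $a$ and $T^+$ to a vertex $b$, keeping parallel edges. Then $P$ becomes a path from $a$ to $b$. Any cycle we find lifts to $F$ by using subpaths of $T^-$ and $T^+$. Choose internally disjoint paths $Q_1,Q_2,Q_3$ from $a$ to $b$ so that their union $\Theta$ has as few edges outside $P$ as possible. A \emph{rung} is a nontrivial subpath of $P$ with both ends in $\Theta$ and with no edge or inner vertex in $\Theta$. Every edge of $P$ lies in $\Theta$ or in a rung.

No rung has both ends on one $Q_i$. Otherwise the part of $Q_i$ between these ends would contain an edge outside $P$, and replacing that part by the rung would improve $\Theta$.

Number the rungs along $P$. Let $R,R'$ be nonconsecutive rungs that both join $Q_1$ to $Q_2$, with ends $u,u'\in Q_1$ and $v,v'\in Q_2$ respectively. The subpath of $P$ between $u$ and $u'$ contains a third rung, so it is not part of $Q_1$. Hence $u\ne u'$, and $Q_1[u,u']$ has an edge outside $P$. Likewise $v\ne v'$. Say $u$ precedes $u'$ on $Q_1$. If $v'$ preceded $v$ on $Q_2$, then the paths $Q_1[a,u]\,R\,Q_2[v,b]$ and $Q_2[a,v']\,R'\,Q_1[u',b]$ would improve $\Theta$. So $R$ and $R'$ are disjoint and occur in the same order on both paths.

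Sort the rungs into six classes, according to the parity of their number and the pair of paths they join. For each class, a path from $a$ to $b$ zigzags between the two paths through all rungs of the class, and the third path closes it into a cycle. If the rungs contain at least $3/4$ of the edges of $P$, one of these six cycles is as required. Otherwise two of the $Q_i$ together contain at least $1/6$ of the edges of $P$.
\end{proof}

From now on $G$ is $3$-connected. Fix a strip of length $p\ge18$ with graph $F$, and let $\gamma$ be the circumference of $F$. For a subpath $T$ of $P^0$, let $T^-$ and $T^+$ be the sets of vertices of $P$ before and after $T$. The \emph{width} of $T$ is the largest number of disjoint $T^-$--$T^+$ paths in $F$.

A \emph{$T$-separation} is a pair $(X,Y)$ with $X\cup Y=V(F)$, $T^-\subseteq X$ and $T^+\subseteq Y$, such that no edge joins $X\setminus Y$ to $Y\setminus X$. Its \emph{order} is $|X\cap Y|$. By Menger's theorem the width of $T$ is the least order of a $T$-separation.

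\begin{lemma}\label{width}
If $G$ is $\kappa$-connected with $\kappa\le5$, then $P^0$ has a subpath $T$ with $|T|\ge p/3$ and width at least $\kappa/2$.
\end{lemma}

\begin{proof}
Split $P^0$ into a path $T_1$, five middle vertices and a path $T_2$, where $|T_1|,|T_2|\ge p/3$. Let $(X_i,Y_i)$ be a $T_i$-separation of least order, and put $S=(X_1\cap Y_1)\cup(X_2\cap Y_2)$. Suppose that $|S|<\kappa$. Then $U=(Y_1\setminus X_1)\cap(X_2\setminus Y_2)$ contains one of the middle vertices. It avoids $P^-$ and $P^+$, so $U\subseteq W$. All its neighbours in $G$ thus lie in $F$, and hence in $S$. But $P^-$ has a vertex outside $U\cup S$, which contradicts $\kappa$-connectivity. So the two widths sum to at least $\kappa$.
\end{proof}

Fix such a path $T$. If its width is at least $3$, then Lemma \ref{three} gives $\gamma\ge p/24$, and all three bounds of Lemma \ref{strip} hold. This always happens when $G$ is $5$-connected. So we assume that $T$ has width exactly $2$.

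Write $(X,Y)\le(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$. For two $T$-separations of order $2$, the \emph{meet} $(X\cap X',Y\cup Y')$ and the \emph{join} $(X\cup X',Y\cap Y')$ are $T$-separations whose orders sum to $4$. So both have order $2$. Take a maximal chain
\[(X_0,Y_0)<\dots<(X_r,Y_r)\]
of $T$-separations of order $2$. Put $S_j=X_j\cap Y_j$ and
\[U_0=X_0\setminus Y_0,\qquad U_j=(Y_{j-1}\setminus X_{j-1})\cap(X_j\setminus Y_j)\quad(1\le j\le r),\qquad U_{r+1}=Y_r\setminus X_r.\]
The sets $U_j$ are pairwise nonadjacent and partition $V(F)\setminus\bigcup_jS_j$. For $1\le j\le r$ we have $U_j\subseteq W$, so $N(U_j)\subseteq S_{j-1}\cup S_j$ in $G$.

\begin{definition}
For $1\le j\le r$, a \emph{crossing} of $U_j$ is a pair of disjoint $S_{j-1}$--$S_j$ paths with all inner vertices in $U_j$. Let $c_j$ be the largest number of vertices of $U_j$ on a crossing. A \emph{run} is a component of $T-\bigcup_jS_j$. For $0\le j\le r+1$ let $n_j=|V(T)\cap U_j|$. Let $\mathcal J$ be the set of $j\in\{1,\dots,r\}$ with $U_j\ne\emptyset$.
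\end{definition}

Each run lies in a single $U_j$. Each $U_j$ contains at most five runs, since it has at most four neighbours in $F$.

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(a)] Each of $U_1,\dots,U_r$ has a crossing, and each of the numbers $\sum_{j\in\mathcal J}c_j$, $|\mathcal J|$ and $|\bigcup_jS_j|$ is at most $\gamma$.
\item[(b)] For every run $T'$, some cycle of $F$ contains at least $(|T'|-1)/8$ edges of $T'$.
\item[(c)] $n_j\le45\gamma$ for all $j$, and $p/3\le91\gamma+\sum_{j\in\mathcal J}n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take two disjoint $T^-$--$T^+$ paths. Each meets every $S_j$ in exactly one vertex. Before that vertex it lies in $X_j\setminus Y_j$, and after it in $Y_j\setminus X_j$. So the paths meet $S_0,\dots,S_r$ in order, and their portions between $S_{j-1}$ and $S_j$ form a crossing of $U_j$. Replacing these portions by any other crossings again gives two disjoint $T^-$--$T^+$ paths. Subpaths of $P$ within $T^-$ and $T^+$ close them into a cycle, which contains all the chosen crossings and all the $S_j$. For $j\in\mathcal J$ we have $S_{j-1}\ne S_j$ by $3$-connectivity, so each such crossing contributes at least one edge of its own.

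(b) The case $|T'|\le2$ is covered by the remark below. Let $T'\subseteq U_j$ have first vertex $x$ and last vertex $y$, and let $T''=T'-x-y$. By Lemma \ref{three} it suffices to show that $T''$ has width at least $3$. Otherwise there is a $T''$-separation of order at most $2$, and it is also a $T$-separation. Take its join with $(X_{j-1},Y_{j-1})$ and then the meet with $(X_j,Y_j)$, omitting a step if that separation is undefined. The result $(X,Y)$ has order $2$ and lies between these two members of the chain. Moreover $x\in X\setminus X_{j-1}$ and $y\in Y\setminus Y_j$, whenever these are defined. So it extends the chain, a contradiction.

For $|T'|\le2$ we argue as follows. If $|T'|=1$ there is nothing to prove. If $T'$ is an edge $xy$, then $F-xy$ still has a path from $x$ to $y$. Indeed, $xy$ lies on $P$ between $T^-$ and $T^+$, so if it were a bridge it would separate these sets, although $T$ has width $2$.

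(c) By (b) each run has at most $8\gamma+1\le9\gamma$ vertices, so $n_j\le45\gamma$. Finally $p/3\le|T|\le|\bigcup_jS_j|+n_0+n_{r+1}+\sum_{j\in\mathcal J}n_j$.
\end{proof}

We now bound $c_j$ from below, first for $3$-connected and then for $4$-connected graphs. In both proofs $Q_1,Q_2$ is a crossing of $U_j$, and $Q=V(Q_1)\cup V(Q_2)$. Since $N(U_j)\subseteq Q$, the size of $Q$ is at least the connectivity of $G$, and every path from $U_j$ stays in $U_j$ until it first meets $Q$.

\begin{lemma}\label{cross3}
For $j\in\mathcal J$ we have $c_j\ge|U_j|/(4\alpha(U_j))-5$.
\end{lemma}

\begin{proof}
By Tur\'an's theorem $G[U_j]$ has average degree $d\ge|U_j|/\alpha(U_j)-1$. Put $t=\lfloor d/4\rfloor+1$. It suffices to prove $c_j\ge t-4$, so assume $t\ge5$. By Mader's theorem \cite{Mad}, average degree at least $4(t-1)$ gives a $t$-connected subgraph $D$ of $G[U_j]$.

Let $x,y,x',y'$ be distinct vertices of $D$. Starting at $x$, we can greedily grow a path with $t-4$ vertices in $D$ that avoids $y,x',y'$. Deleting all but its last vertex leaves a $5$-connected graph. Hence $D$ contains
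\begin{itemize}
\item a path from $x$ to $y$ with at least $t-4$ vertices that avoids $x'$ and $y'$, and
\item two disjoint $\{x,x'\}$--$\{y,y'\}$ paths with at least $t-4$ vertices in total.
\end{itemize}
If both $Q_i$ meet $D$ at least twice, use the second statement to replace their portions between their first and last vertices in $D$. If only one of them does, use the first statement to replace its portion, avoiding the other path.

Otherwise $|Q\cap V(D)|\le2$. Take three disjoint $V(D)$--$Q$ paths in $G$. Two of them end on the same $Q_i$. Join their starting vertices by a path in $D$ with at least $t-4$ vertices that avoids the other vertices of $Q$, and reroute $Q_i$ along the resulting path.
\end{proof}

\begin{lemma}\label{cross4}
Let $G$ be $4$-connected and $\Psi\ge1$. Suppose that no run has more than $y_0$ vertices, and that for $18\le y\le y_0$ the graph of every strip of length $y$ in $G$ has circumference at least $y/\Psi$. Then for $j\in\mathcal J$ we have
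\[c_j\ge\frac{n_j/800-20}{16\Psi}.\]
\end{lemma}

\begin{proof}
Write $U=U_j$, $S=S_{j-1}$ and $S'=S_j$. By $4$-connectivity $S$ and $S'$ are disjoint. We may assume $n_j>16000$. Let $T'$ be the longest run in $U$, and put $y=\lfloor(|T'|-33)/160\rfloor$. Then $y\ge n_j/800-2\ge18$, so it suffices to prove $c_j\ge y/(16\Psi)$.

\medskip\noindent\emph{Finding a long path between the two halves of a crossing.}
Let $Z$ be the cycle given for $T'$ by Lemma \ref{chain}(b). Take four disjoint paths in $G$ from $S\cup S'$ to $V(Z)\cap(U\cup S\cup S')$. After their first vertices they lie in $U$, and each vertex of $S\cup S'$ on $Z$ forms a trivial path. Their last vertices cut $Z$ into four arcs. Call an arc \emph{mixed} if one of its ends is reached from $S$ and the other from $S'$.

The interior of each arc avoids $S\cup S'$, so it lies in one of the sets $U$, $X_{j-1}\setminus Y_{j-1}$ and $Y_j\setminus X_j$. In $F$, the second set has neighbours only in $S$ and the third only in $S'$. Hence the interior of a mixed arc lies in $U$. Some arc $R$ contains at least $(|T'|-1)/32$ edges of $T'$. It has at least $5y$ inner vertices, all in $U$.

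If $R$ is mixed, so is the opposite arc. These two arcs and the four paths form a crossing, and we are done. Otherwise the two arcs next to $R$ are mixed. With the four paths they form a crossing $Q_1,Q_2$ that avoids the interior of $R$, and $R$ runs from a vertex $r_1\in Q_1$ to a vertex $r_2\in Q_2$. Split the interior of $R$, starting at the end next to $r_1$, into paths $R_1,\dots,R_5$ with at least $y$ vertices each, where $|R_3|=y$.

\medskip\noindent\emph{Links from $R$ to the crossing.}
A \emph{detour} is a path with distinct ends on the same $Q_i$ and all inner vertices in $U\setminus Q$. Rerouting $Q_i$ along a detour gives another crossing. So we may assume that every detour has fewer than $y$ inner vertices. A \emph{link} is a path from an inner vertex of $R$ to $Q$ with no inner vertex in $V(R)\cup Q$.

A link ending in $Q_1-r_1$ starts in $R_1$, since otherwise it forms a detour with the part of $R$ leading back to $r_1$, and this detour contains $R_1$. Suppose that such a link $E$ exists. We claim that then no link joins $R_3\cup R_4\cup R_5$ to $Q_1$. Such a link $E'$ would have to end at $r_1$. If it met $E$, we would get a link from $R_3\cup R_4\cup R_5$ to $Q_1-r_1$. If it were disjoint from $E$, then $E$, $E'$ and a part of $R$ would form a detour containing $R_2$. Both are impossible. By symmetry, if some link ends in $Q_2-r_2$, then no link joins $R_1\cup R_2\cup R_3$ to $Q_2$.

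The set $\{r_1,r_2\}$ does not separate $G$, so some link ends in $Q\setminus\{r_1,r_2\}$. By symmetry, assume that one ends in $Q_1-r_1$.

\medskip\noindent\emph{A cycle off the crossing.}
We claim that $G[U\setminus Q]$ has a cycle of length at least $y/(8\Psi)$.

Suppose first that some link ends in $Q_2-r_2$. Then no link starts in $R_3$. Let $W'$ be the union of $V(R_3)$ and the components of $G-(V(R)\cup Q)$ that have a neighbour in $R_3$. The interior of $R$ and the set $W'$ form a strip of length $y$, whose graph lies in $U\setminus Q$. The claim follows from the hypothesis.

Otherwise every link from $R_3\cup R_4\cup R_5$ ends at $r_2$. Suppose that a set $D$ of at most two vertices separates $R_1\cup R_2$ from $R_4\cup R_5$ in $G[U\setminus Q]$. Take a component of $G[U\setminus Q]-D$ that meets $R_5$. It avoids $R_1\cup R_2$, so each of its neighbours in $Q$ is the end of a link from $R_3\cup R_4\cup R_5$. All its neighbours in $G$ therefore lie in $D\cup\{r_2\}$, contrary to $4$-connectivity. So $G[U\setminus Q]$ has three disjoint paths from $R_1\cup R_2$ to $R_4\cup R_5$, and Lemma \ref{three} proves the claim.

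Finally, take three disjoint paths from this cycle to $Q$. Two of them end on the same $Q_i$. With the longer arc of the cycle between them, they form a detour with at least $y/(16\Psi)$ inner vertices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strip}]
We have already proved (iii) and reduced (i) and (ii) to the case that $T$ has width $2$. All sums below are over $j\in\mathcal J$.

(i) Put $\alpha_j=\alpha(U_j)$. The sets $U_j$ are pairwise nonadjacent, so $\sum\alpha_j\le\alpha(F)$. Lemmas \ref{chain}(a) and \ref{cross3} give $\gamma\ge\frac14\sum n_j/\alpha_j-5\gamma$. By the Cauchy--Schwarz inequality and Lemma \ref{chain}(c),
\[\Big(\sum n_j\Big)^2\le\Big(\sum\frac{n_j}{\alpha_j}\Big)\Big(\sum n_j\alpha_j\Big)\le24\gamma\cdot45\gamma\,\alpha(F).\]
Hence $p/3\le91\gamma+33\gamma\sqrt{\alpha(F)}$, which proves (i).

(ii) Fix an integer $b\ge2$ and put $\Psi_h=10^{5h}b$. We prove by induction on $h\ge1$ that every strip in $G$ with $18\le p\le b^h$ satisfies $\gamma\ge p/\Psi_h$. This is clear if $T$ has width at least $3$. It is also clear if $h=1$, since $F$ has a cycle. Let $h\ge2$. If some run has more than $b^{h-1}\ge p/b$ vertices, then $\gamma\ge p/(9b)$ by Lemma \ref{chain}(b). Otherwise Lemma \ref{cross4} applies with $y_0=b^{h-1}$ and $\Psi=\Psi_{h-1}$. Together with Lemma \ref{chain}(a) it gives
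\[\sum n_j\le800\,(16\Psi_{h-1}\gamma+20\gamma)\le28800\,\Psi_{h-1}\gamma.\]
So $p\le10^5\Psi_{h-1}\gamma$ by Lemma \ref{chain}(c), which completes the induction. Now take $h=\lceil\sqrt{\log p}\,\rceil$ and $b=2^h$. Then $p\le b^h$ and $\Psi_h\le2^{18h}\le2^{36\sqrt{\log p}}$.
\end{proof}

\section{Constructions, proof of the lower bounds}\label{constr}

In this section we prove Theorem \ref{sharp} and the lower bound in Theorem \ref{pan}.

Let $\Delta-1$ be a prime congruent to $1$ modulo $4$. Lubotzky, Phillips and Sarnak \cite{LPS} constructed, for infinitely many $m$, a connected $\Delta$-regular Cayley graph $\Lambda$ with $m$ vertices and girth $g\ge\frac23\log_{\Delta-1}m$. A connected vertex-transitive graph of degree $\Delta$ is $\Delta$-edge-connected \cite[Section 3.3]{GR}. Since $\Delta$ is even, $\Lambda$ also has an Euler tour.

For $h\ge2$ and $d\ge\Delta$, define $G(\Lambda,h,d)$ as follows. Replace each vertex of $\Lambda$ by a \emph{gadget}, consisting of a central clique and one \emph{arm} for each incident edge. An arm is a sequence of $h$ cliques in which consecutive cliques are completely joined, and the first is completely joined to the central clique. All cliques have order $d$. Replace each edge of $\Lambda$ by a single edge between the last cliques of its two arms.

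This graph is $\Delta$-connected. Indeed, deleting fewer than $\Delta$ vertices leaves each gadget connected and destroys fewer than $\Delta$ edges between gadgets. It is Hamiltonian: follow an Euler tour of $\Lambda$, cover each arm clique by clique, and share each central clique among the $\Delta/2$ visits to it. A cycle that is not inside one gadget uses at least $g$ edges of $\Lambda$. It passes through all cliques of both arms of each such edge, so its length is at least $2gh$.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Fix $\Delta\ge\kappa$, let $m$ be large, and take $h=m$ and $d=\lfloor g/(2\Delta)\rfloor$. The graph $G(\Lambda,h,d)$ is covered by $k=m(\Delta m+1)$ cliques and has $kd=\Omega(k\log k)$ vertices. A gadget has $(\Delta h+1)d\le gh$ vertices. So there is no cycle of length $gh+1$, and this length is $\Omega(\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
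Fix $\Lambda$ with $\Delta=6$ and $g\ge50$. Let $r$ be large, put $h=r^2$, and start with $G(\Lambda,h,6)$.

A \emph{block} consists of two paths $u_1\dots u_r$ and $v_1\dots v_r$, cliques $D_1,\dots,D_r$ of order $r$, and a vertex $z$. The clique $D_i$ is completely joined to $u_i$ and $v_i$, and $z$ is adjacent to the rest of the block. The \emph{left ports} are $u_1,z$, and the \emph{right ports} are $v_1,z$.

In one arm, delete the edges between the first two cliques $C_1,C_2$, and insert a row of $r$ blocks between them. Join the right ports of each block completely to the left ports of the next. Join $C_1$ completely to the left ports of the first block, and $C_2$ completely to the right ports of the last. The new graph has at least $r^3$ vertices and is covered by $O(r^2)$ cliques. So for large $k$ we can choose $r=\Theta(\sqrt k)$ with independence number at most $k$.

\emph{The graph is Hamiltonian.} Each block has a Hamilton path from $u_1$ to $z$, which zigzags as $u_1D_1v_1v_2D_2u_2u_3\dots$ and visits $z$ last. These paths can replace the single edge between $C_1$ and $C_2$ on the Hamilton cycle above.

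\emph{The graph is $3$-connected.} Delete two vertices. If both lie in blocks, the old vertices stay connected through the edges of $\Lambda$. Otherwise the row of blocks still joins $C_1$ to $C_2$, and the old vertices stay connected as before. Each vertex of a block has paths within the block to $u_1$, $v_1$ and $z$, disjoint except at their start. The paths to $u_1$ and $z$ extend disjointly to the left, reaching $C_1$, and the path to $v_1$ extends to the right, reaching $C_2$. So every surviving new vertex is joined to an old one.

\emph{A length is missing.} Cycles that are not inside one gadget still have length at least $100h$. Let $Z$ be a cycle inside the enlarged gadget. Suppose that $Z$ has vertices on both sides of some block. Then it crosses this block along two disjoint paths from left ports to right ports. One of them must be the single vertex $z$. The other runs from $u_1$ to $v_1$ and avoids $z$. If it enters $D_i$, it does so between $u_i$ and $v_i$, and it cannot also go beyond the cut $\{u_i,v_i\}$. So it meets only one of the cliques, and $Z$ has at most $3r+1$ vertices in this block. At most two other blocks meet $Z$. Therefore
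\[|Z|\le6(6h+1)+r(3r+1)+2(r+1)^2\le54h.\]
The other gadgets are smaller than this. So there is no cycle of length $60h=\Theta(k)$.
\end{proof}

A graph $G$ is \emph{$t$-tough} if $|S|\ge tc$ whenever $G-S$ has $c\ge2$ components. Chen, Folz and Shan \cite{CFS} proved Chv\'atal's toughness conjecture. We use it in the form that every $10^{52}$-tough graph on at least three vertices is Hamiltonian, which is also the case $m=0$ of \cite[Lemma 3.1]{LYZ}.

\begin{proof}[Proof of the lower bound in Theorem \ref{pan}]
Put $t=\max\{10^{52},\kappa\}$. Start with a triangle-free graph on $R(3,k+1)-1$ vertices with independence number at most $k$. While some component is not $t$-tough, delete a set that splits it into $c\ge2$ components and has fewer than $tc\le2t(c-1)$ vertices. There are never more than $k$ components, so we delete at most $2tk$ vertices. Then discard the components with at most two vertices, losing at most $2k$ more.

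Each remaining component is triangle-free, and so is not complete. Being $t$-tough, it is $2t$-connected and Hamiltonian. If there is more than one component, join Hamilton paths of the components into one cycle by new edges. Then add $\kappa-1$ further edges between each two consecutive components in a linear order. Every component has more than $2\kappa$ vertices, so the new edges can be chosen to form a matching, and then they create no triangle.

The result is a $\kappa$-connected, Hamiltonian, triangle-free graph with independence number at most $k$ and at least $R(3,k+1)-1-(2t+2)k$ vertices.
\end{proof}

\begin{thebibliography}{CLRZ00}

\bibitem[AKS80]{AKS}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{A note on Ramsey numbers}, J. Combin. Theory Ser. A \textbf{29} (1980), 354--360.

\bibitem[Bon75]{Bon}
J.~A. Bondy, \emph{Pancyclic graphs: recent results}, Colloq. Math. Soc. J\'anos Bolyai \textbf{10} (1975), 181--187.

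\bibitem[BL81]{BL}
J.~A. Bondy and S.~C. Locke, \emph{Relative lengths of paths and cycles in 3-connected graphs}, Discrete Math. \textbf{33} (1981), 111--122.

\bibitem[CLRZ00]{CLRZ}
Y.~Caro, Y.~Li, C.~C. Rousseau and Y.~Zhang, \emph{Asymptotic bounds for some bipartite graph: complete graph Ramsey numbers}, Discrete Math. \textbf{220} (2000), 51--56.

\bibitem[CFS26]{CFS}
Chen, Folz and Shan, preprint (2026), cited as reference [4] in \cite{LYZ}.

\bibitem[CE72]{CE}
V.~Chv\'atal and P.~Erd\H{o}s, \emph{A note on Hamiltonian circuits}, Discrete Math. \textbf{2} (1972), 111--113.

\bibitem[Dan18]{Dan}
A.~Dankovics, \emph{Low independence number and Hamiltonicity implies pancyclicity}, arXiv:1809.07736.

\bibitem[Dir52]{Dir}
G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem[DMS22]{DMS}
N.~Dragani\'c, D.~Munh\'a Correia and B.~Sudakov, \emph{Pancyclicity of Hamiltonian graphs}, arXiv:2209.03325.

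\bibitem[DMS23]{DMS2}
N.~Dragani\'c, D.~Munh\'a Correia and B.~Sudakov, \emph{Chv\'atal--Erd\H{o}s condition for pancyclicity}, arXiv:2301.10190.

\bibitem[Erd74]{Erd}
P.~Erd\H{o}s, \emph{Some problems in graph theory}, Lecture Notes in Math. \textbf{411} (1974), 187--190.

\bibitem[EFRS78]{EFRS}
P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau and R.~H. Schelp, \emph{On cycle-complete graph Ramsey numbers}, J. Graph Theory \textbf{2} (1978), 53--64.

\bibitem[GR01]{GR}
C.~Godsil and G.~Royle, \emph{Algebraic graph theory}, Springer, 2001.

\bibitem[KS10]{KS}
P.~Keevash and B.~Sudakov, \emph{Pancyclicity of Hamiltonian and highly connected graphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 456--467.

\bibitem[Kim95]{Kim}
J.~H. Kim, \emph{The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$}, Random Structures Algorithms \textbf{7} (1995), 173--207.

\bibitem[LS12]{LS}
C.~Lee and B.~Sudakov, \emph{Hamiltonicity, independence number, and pancyclicity}, European J. Combin. \textbf{33} (2012), 449--457.

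\bibitem[Let23]{Let}
S.~Letzter, \emph{Pancyclicity of highly connected graphs}, arXiv:2306.12579.

\bibitem[LYZ26]{LYZ}
Z.~Liu, C.~Yang and Q.~Zeng, \emph{Cycles of length $n-1$ in Hamiltonian graphs with small independence number}, arXiv:2612.30886.

\bibitem[LPS88]{LPS}
A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem[Mad72]{Mad}
W.~Mader, \emph{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte}, Abh. Math. Sem. Univ. Hamburg \textbf{37} (1972), 86--97.

\end{thebibliography}

\end{document}
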